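\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sk}{skew}

\begin{document}

\title[Uniqueness for the generalized bi-Schr\"odinger flow]
{A short proof of uniqueness for the generalized
bi-Schr\"odinger flow of closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Onodera's uniqueness theorem for the generalized
bi-Schr\"odinger flow from the circle into a compact locally Hermitian
symmetric space. By Taylor's formula and interpolation, the tangential part
of the difference of two solutions solves the linearized equation up to an
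error that loses no derivatives. The linearized equation is intrinsic, and a
short computation with the Bianchi identity produces an $H^1$ energy for it.
The proof needs one derivative less than the original one, and it also gives
Lipschitz dependence on the data in $H^1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(N,J,h)$ be a compact locally Hermitian symmetric space, that is, a
compact K\"ahler manifold whose curvature tensor
$R(V,W)=[\nabla_V,\nabla_W]-\nabla_{[V,W]}$ satisfies $\nabla R=0$.
Let $\TT=\RR/2\pi\mathbb{Z}$, and let $I$ be a compact interval containing
$0$. For $u:I\times\TT\to N$ we consider
\begin{equation}\label{eq:flow}
u_t=F(u):=aJ\nabla_x^3u_x+\lambda J\nabla_xu_x
+bR(\nabla_xu_x,u_x)Ju_x+cR(Ju_x,u_x)\nabla_xu_x,
\end{equation}
where $a\neq0$, $b$, $c$, $\lambda$ are real constants. For $c=3(a-b)/2$
this is the generalized bi-Schr\"odinger flow of Ding and Wang \cite{DW}.
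The classical energy method for \eqref{eq:flow} loses derivatives, and on
$\TT$ there is no local smoothing effect to recover them.

\subsection*{Known results}
Onodera \cite{O19} proved that for every integer $k\ge4$, an initial curve
with $u_{0x}\in H^k(\TT;TN)$ gives rise, on some interval $I$, to a solution
\begin{equation}\label{eq:class}
u\in C(I\times\TT;N),\qquad
u_x\in L^\infty(I;H^k(\TT;TN))\cap C(I;H^{k-1}(\TT;TN)).
\end{equation}
Here $H^k(\TT;TN)$ is defined with covariant derivatives. He proved
uniqueness for $k\ge6$ when $N$ is a Riemann surface of constant curvature
\cite{O17}, and then for $k\ge5$ and all $N$ as above
\cite[Theorem~1.3 of the arXiv version]{O22}. To my knowledge the latter is
the best uniqueness theorem for \eqref{eq:flow} on $\TT$, and no other proof
of it has appeared. The later papers \cite{O24,O26} treat semilinear
$\mathbb{C}^n$-valued systems on $\TT$. These are related to \eqref{eq:flow}
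by the Hasimoto transformation, but only formally, since a parallel frame
along a closed curve need not be periodic.

\subsection*{What is new}
Fix an isometric embedding $N\subset\RR^d$, and write $\|\cdot\|_m$ for the
norm of $H^m=H^m(\TT;\RR^d)$. Equation \eqref{eq:flow} is understood in the
sense of $\RR^d$-valued distributions.

\begin{theorem}\label{thm}
Let $u,v\in C(I\times\TT;N)\cap L^\infty(I;H^5)$ be solutions of
\eqref{eq:flow} whose norms in $L^\infty(I;H^5)$ are at most $\Lambda$. Then
\[
\|u(t)-v(t)\|_1\le C\,\|u(0)-v(0)\|_1\qquad(t\in I),
\]
where $C$ depends only on $N\subset\RR^d$, $a,b,c,\lambda$, $\Lambda$ and
$|I|$. In particular, $u(0)=v(0)$ implies $u=v$.
\end{theorem}

The vector $\p_x^{m+1}u-\nabla_x^mu_x$ is a smooth function of
$u,\dots,\p_x^mu$. By the Sobolev inequality and induction on $m$, every map
in the class \eqref{eq:class} with $k\ge4$ therefore lies in
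$L^\infty(I;H^5)$. So Theorem~\ref{thm} contains the theorem of \cite{O22}.
It also settles the case $k=4$, where only existence was known.

The main point, however, is the proof. Most of \cite{O22} is spent deriving
and estimating the explicit equation in $\RR^d$ for
$\nabla_xu_x-\nabla_xv_x$. This requires following the second fundamental
form of $N$ and three of its derivatives, and finding cancellations among the
resulting terms. Here none of these terms is computed.
Lemma~\ref{lem:reduction}, which only counts derivatives, reduces the problem
to the linearization of \eqref{eq:flow} along a \emph{single} solution. That
operator is intrinsic and takes a few lines to compute
(Lemma~\ref{lem:algebra}). Integration by parts then finishes the proof
(Lemma~\ref{lem:energy}).

No result of the papers cited here is used, but some of their ideas are. The
two curvature expressions in our energy are those in Onodera's gauge
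transformation \cite{O19,O22}, which was inspired by Chihara \cite{Ch}.
Correcting an energy by a lower order term is the method of Kwon \cite{Kw}
and Segata \cite{Se}; it is used at the $H^1$ level in \cite{O24}. Relating
difference bounds to the linearized equation is a standard principle for
quasilinear problems; see Ifrim and Tataru \cite{IT}.

\section{Reduction to the linearized equation}

From now on $u$ and $v$ are as in Theorem~\ref{thm}. The word ``bounded'' and
the symbols $\lesssim$, $\simeq$ refer to constants with the same dependence
as $C$. Recall that for $m\ge1$ the space $H^m(\TT)$ is an algebra, is stable
under composition with smooth functions, and embeds in $C^{m-1}$.

Let $\pi:\RR^d\to\RR^d$ be a smooth map that agrees near $N$ with the nearest
point projection onto $N$. Then $P=d\pi(u)$ is the orthogonal projection onto
$T_uN$, and $\nabla_x=P\p_x$, $\nabla_t=P\p_t$ on tangent fields along $u$.
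Extend $J$ and $R$ smoothly to tensors on $\RR^d$. With
$\nabla_x=d\pi(w)\p_x$, formula \eqref{eq:flow} defines $F(w)$ for every
$w\in H^5$. It is a finite sum of terms
\begin{equation}\label{eq:terms}
g(w)\bigl(\p_x^{k_1}w,\dots,\p_x^{k_r}w\bigr),\qquad k_1+\dots+k_r\le4,
\end{equation}
where $g$ is smooth with values in multilinear maps. Thus $F:H^5\to H^1$ is
smooth, and $F$ and $dF$ are bounded on bounded sets. In particular, $u_t$
and $v_t$ are bounded in $H^1$, so $u$ and $v$ are Lipschitz from $I$ to
$H^1$. By weak compactness, their $H^5$ bounds hold for every $t$.

For a tangent field $X\in H^5$ along $u$, define the linearized operator by
\[
LX=P\,dF(u)X.
\]

\begin{lemma}\label{lem:reduction}
Let $Z=v-u$ and $X=PZ$. Then
\[
\|Z-X\|_1\lesssim\|Z\|_1^2\quad\text{for all }t,\qquad
\|\nabla_tX-LX\|_1\lesssim\|Z\|_1\quad\text{for almost all }t.
\]
\end{lemma}

\begin{proof}
The interpolation inequality
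$\|Z\|_{1+i}\lesssim\|Z\|_1^{1-i/4}\|Z\|_5^{i/4}$, $0\le i\le4$, gives
\begin{equation}\label{eq:product}
\|\p_x^iZ\otimes\p_x^jZ\|_1\lesssim\|Z\|_{1+i}\|Z\|_{5-i}
\lesssim\|Z\|_1\|Z\|_5\lesssim\|Z\|_1\qquad(i+j\le4).
\end{equation}
We apply Taylor's formula to $\pi$ and to $F$. Since $Z=\pi(v)-\pi(u)$,
\[
Z-X=\int_0^1(1-s)\,d^2\pi(u+sZ)(Z,Z)\,ds,
\]
and $d^2\pi(u+sZ)$ is bounded in $H^5$. This proves the first estimate. By
Leibniz' rule and \eqref{eq:product}, it also gives
$\|Z-X\|_5\lesssim\|Z\otimes Z\|_5\lesssim\|Z\|_1$. Next, put
\[
\rho=F(v)-F(u)-dF(u)Z=\int_0^1(1-s)\,\frac{d^2}{ds^2}F(u+sZ)\,ds.
\]
By \eqref{eq:terms}, $\frac{d^2}{ds^2}F(u+sZ)$ is a finite sum of terms
$Q(\p_x^iZ,\p_x^jZ)$ with $i+j\le4$. Each bilinear map $Q$ is a smooth
function of $u+sZ$ and its first four $x$-derivatives, so it is bounded in
$H^1$. Hence $\|\rho\|_1\lesssim\|Z\|_1$ by \eqref{eq:product}. Finally,
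$\nabla_tX=P(Z_t+P_tZ)$ and $Z_t=F(v)-F(u)$, so
\[
\nabla_tX-LX=P\bigl[\rho+dF(u)(Z-X)+P_tZ\bigr].
\]
The second estimate follows, because $dF(u):H^5\to H^1$ is bounded, and $P$
and $P_t=d^2\pi(u)(u_t,\cdot)$ are bounded in $H^1$.
\end{proof}

\section{The linearized operator}

A prime now denotes $\nabla_x$, acting on vector fields or on endomorphism
fields along $u$. We write $\sk G=\frac12(G-G^*)$ and
\[
T=u_x,\qquad K=R(\cdot,T)T,\qquad \Omega=R(JT,T).
\]
On a K\"ahler manifold, $R(V,W)$ is skew-symmetric and commutes with $J$, so
$JR(V,W)$ is symmetric. Moreover $R(JV,W)=R(JW,V)$. By the symmetries of $R$,
the adjoint of $R(\cdot,V)W$ is $R(\cdot,W)V$. Thus $K$ is symmetric, and the
first Bianchi identity reads
\begin{equation}\label{eq:bianchi}
\sk\bigl(R(\cdot,V)W\bigr)=\tfrac12R(W,V).
\end{equation}

\begin{lemma}\label{lem:algebra}
We have $LX=aJX''''+AX''+BX'+B_0X$, where the endomorphisms $A$, $B$, $B_0$
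are smooth functions of $(u,T,T',T'')$. There is a symmetric endomorphism
$M\ge\Id$, a smooth function of $(u,T)$, such that
\begin{equation}\label{eq:structure}
A+aJM\ \text{ is skew-symmetric}\qquad\text{and}\qquad
B+2aJM'\ \text{ is symmetric}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. For small $s$, the curves $u^s=\pi(u+sX)$ lie in $N$ and form a
variation of $u$ with variation field $X$. Write $\delta=\nabla_s|_{s=0}$, so
that $LX=\delta F(u^s)$. The rules $\delta T=X'$ and
$\delta(Y')=(\delta Y)'+R(X,T)Y$ give
\[
\delta(T')=X''+KX,\qquad
\delta(T''')=(X''+KX)''+\bigl(R(X,T)T'\bigr)'+R(X,T)T''.
\]
Hence the four terms of $F$ have the variations
\begin{align*}
\delta(JT''')&=JX''''+JKX''+2JK'X'+R(X',T)JT'+\cdots,\\
\delta(JT')&=JX''+\cdots,\\
\delta\bigl(R(T',T)JT\bigr)&=JKX''-R(X',T')JT+JR(T',T)X'+\cdots,\\
\delta\bigl(R(JT,T)T'\bigr)&=\Omega X''-2R(X',JT)T'+\cdots,
\end{align*}
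where the dots stand for terms $GX$ with $G$ a smooth function of
$(u,T,T',T'')$. So $L$ has the stated form, with
\begin{align*}
A&=\lambda J+(a+b)JK+c\,\Omega,\\
B&=2aJK'+aR(\cdot,T)JT'-bR(\cdot,T')JT-2cR(\cdot,JT)T'+bJR(T',T).
\end{align*}

Apply \eqref{eq:bianchi}. Since $JK=R(\cdot,T)JT$, we get
$\sk(JK)=\frac12\Omega$, and hence $\sk(JK')=\frac12\Omega'$. Each of
$R(\cdot,T)JT'$, $R(\cdot,T')JT$ and $-R(\cdot,JT)T'$ has skew part
$\frac12R(JT,T')$. The last term of $B$ is symmetric. Therefore
\begin{equation}\label{eq:skewB}
\sk B=a\,\Omega'+\tfrac12(a-b+2c)\,R(JT,T').
\end{equation}
Because $\nabla R=0$, we have $\Omega'=2R(JT,T')$. Thus
$\sk B=\beta\,\Omega'$ with $\beta=a+\frac14(a-b+2c)$.

Now set $\mu=\frac12(\beta-a-b)$ and
\[
M=\kappa\,\Id-\frac{a+b}{a}\,K+\frac{\mu}{a}\,J\Omega.
\]
This is symmetric. Since $T$ is bounded, we can fix the constant $\kappa$ so
large that $M\ge\Id$. From $aJM=a\kappa J-(a+b)JK-\mu\,\Omega$ we obtain
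\begin{gather*}
A+aJM=(\lambda+a\kappa)J+(c-\mu)\,\Omega,\\
\sk(B+2aJM')=(\beta-a-b-2\mu)\,\Omega'=0,
\end{gather*}
which proves \eqref{eq:structure}.
\end{proof}

\section{The energy estimate}

Let $(\cdot,\cdot)$ denote the $L^2(\TT)$ inner product. With $X=PZ$ as in
Lemma~\ref{lem:reduction}, define
\[
E(t)=(X',X')+(MX,X).
\]
A tangent field $Y=PY$ satisfies $\p_xY=Y'+P_xY$, so
$\|Y\|_1\simeq\|Y\|_0+\|Y'\|_0$. Hence $E\simeq\|X\|_1^2\lesssim\|Z\|_1^2$.

\begin{lemma}\label{lem:energy}
The function $E$ is Lipschitz, and $|dE/dt|\lesssim\|Z\|_1^2$ almost
everywhere.
\end{lemma}

\begin{proof}
Both $u$ and $X$ are bounded in $H^5$ and Lipschitz from $I$ to $H^1$. So
$X'$ and $M$ are bounded pointwise and Lipschitz from $I$ to $L^2$. Thus $E$
is Lipschitz and can be differentiated by the product rule. The identity
$\nabla_t(X')=(\nabla_tX)'+R(u_t,T)X$ also holds at this regularity, as it
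uses only the product and chain rules and $\p_t\p_x=\p_x\p_t$. With
$f=\nabla_tX-LX$, one integration by parts gives
\[
\frac12\frac{dE}{dt}=(LX,MX-X'')+(f',X')+(f,MX)
+\bigl(R(u_t,T)X,X'\bigr)+\frac12\bigl((\nabla_tM)X,X\bigr).
\]
The last four terms are $O(\|Z\|_1^2)$. Indeed, $\|f\|_1\lesssim\|Z\|_1$ by
Lemma~\ref{lem:reduction}, $u_t$ is bounded pointwise,
$\|\nabla_tM\|_0\lesssim\|u_t\|_1\lesssim1$, and
$\|X\|_{L^\infty}\lesssim\|X\|_1$.

For the first term, integration by parts gives
\[
(JX'''',X'')=-(JX''',X''')=0,\qquad (JX'''',MX)=-\bigl(J(MX)'',X''\bigr).
\]
Consequently
\begin{align*}
(LX,MX-X'')={}&-\bigl((A+aJM)X'',X''\bigr)-\bigl((B+2aJM')X',X''\bigr)\\
&-\bigl((B_0+aJM'')X,X''\bigr)+\bigl(AX''+BX'+B_0X,MX\bigr).
\end{align*}
All coefficients here are smooth functions of $(u,T,T',T'')$. They and their
first derivatives in $x$ are bounded pointwise, because $u$ is bounded in
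$H^5\subset C^4$. By \eqref{eq:structure}, the first term on the right
vanishes, and the second equals
$\frac12\bigl((B+2aJM')'X',X'\bigr)=O(\|X\|_1^2)$. The two remaining terms
contain an undifferentiated factor $X$, so they are $O(\|X\|_1^2)$ after at
most one integration by parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
The function $z(t)=\|Z(t)\|_1$ is continuous. By the first estimate of
Lemma~\ref{lem:reduction}, there is $\varepsilon>0$, with the same dependence
as $C$, such that $z\le\varepsilon$ implies $\|X\|_1\ge z/2$, and hence
$E\simeq z^2$. On any subinterval of $I$ that contains $0$ and on which
$z\le\varepsilon$, Lemma~\ref{lem:energy} thus gives $|dE/dt|\lesssim E$.
Gronwall's inequality yields
\[
z(t)\le C_0\,z(0)
\]
there, with $C_0\ge1$ independent of the subinterval. If
$C_0z(0)<\varepsilon$, then by continuity $z$ never reaches $\varepsilon$,
and the bound holds on all of $I$. Otherwise
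$z(t)\le2\Lambda\le2\Lambda C_0\varepsilon^{-1}z(0)$ for all $t\in I$.
\end{proof}

\begin{remark}
The hypothesis $\nabla R=0$ was used only to write the last term of
\eqref{eq:skewB} as a multiple of $\Omega'$. That term is absent when
$a-b+2c=0$. For such constants, for instance $a=b$ and $c=0$,
Theorem~\ref{thm} therefore holds on every compact K\"ahler manifold.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ch}
H.~Chihara,
\emph{Fourth-order dispersive systems on the one-dimensional torus},
J. Pseudo-Differ. Oper. Appl. \textbf{6} (2015), 237--263.

\bibitem{DW}
Q.~Ding and Y.~Wang,
\emph{Vortex filament on symmetric Lie algebras and generalized
bi-Schr\"odinger flows},
Math. Z. \textbf{290} (2018), 167--193.

\bibitem{IT}
M.~Ifrim and D.~Tataru,
\emph{Local well-posedness for quasi-linear problems: a primer},
Bull. Amer. Math. Soc. \textbf{60} (2023), 167--194.

\bibitem{Kw}
S.~Kwon,
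\emph{On the fifth-order KdV equation: local well-posedness and lack of
uniform continuity of the solution map},
J. Differential Equations \textbf{245} (2008), 2627--2659.

\bibitem{O17}
E.~Onodera,
\emph{A fourth-order dispersive flow equation for closed curves on compact
Riemann surfaces},
J. Geom. Anal. \textbf{27} (2017); arXiv:1606.03915.

\bibitem{O19}
E.~Onodera,
\emph{Local existence of a fourth-order dispersive curve flow on locally
Hermitian symmetric spaces and its application},
Differential Geom. Appl. \textbf{67} (2019); arXiv:1606.04664.

\bibitem{O22}
E.~Onodera,
\emph{Uniqueness of 1D generalized bi-Schr\"odinger flow},
J. Geom. Anal. \textbf{32} (2022); arXiv:2005.10575.

\bibitem{O24}
E.~Onodera,
\emph{Local well-posedness for a fourth-order nonlinear dispersive system on
the 1D torus},
arXiv:2411.00452.

\bibitem{O26}
E.~Onodera,
\emph{Local well-posedness for fourth-order nonlinear dispersive systems on
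the one-dimensional torus under structural conditions},
arXiv:2607.06301.

\bibitem{Se}
J.~Segata,
\emph{Refined energy inequality with application to well-posedness for the
fourth order nonlinear Schr\"odinger type equation on torus},
J. Differential Equations \textbf{252} (2012), 5994--6011.

\end{thebibliography}

\end{document}
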